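# Nullstellensatz certificates of non-k-colorability begin at degree k log₂ k

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Loera, Hillar, Malkin and Omar characterized the graphs whose non-3-colorability has a Nullstellensatz certificate of degree one over $\mathbb F_2$, and asked what happens for $k$ colors and degree $D$. We show that, over every field of characteristic not dividing $k$, the least degree at which any graph has a certificate is $k\log_2k-O(k\log\log k)$. The best previous lower bound valid for all graphs was $k+1$. Our result proves a conjecture of De Loera, Margulies, Pernpeintner, Riedl, Rolnick, Spencer, Stasi and Swenson, and determines the certificate degree of $K_{k+1}$ asymptotically. We also extend the cycle-cover certificates for three colors to every odd $k$, with asymptotically optimal degree.

## 1. Introduction

Let $k\ge2$, let $\mathbb K$ be a field whose characteristic does not divide $k$, and let $G=(V,E)$ be a finite simple graph. By Bayer's encoding [2], $G$ is $k$-colorable if and only if the polynomials
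$$x_i^k-1\quad(i\in V),\qquad \Delta_{ij}=x_i^{k-1}+x_i^{k-2}x_j+\dots+x_j^{k-1}\quad(ij\in E)$$
have a common zero over $\overline{\mathbb K}$. A *certificate* of non-$k$-colorability is an identity
$$1=\sum_{i\in V}a_i\,(x_i^k-1)+\sum_{ij\in E}a_{ij}\,\Delta_{ij}.$$
Its *degree* is the largest degree of the polynomials $a_i,a_{ij}$. For non-$k$-colorable $G$, let $N_{k,\mathbb K}(G)$ be the least degree of a certificate.

### Previous results

An *oriented partial 3-cycle* is a pair of consecutive arcs $(i,j),(j,l)$ of a triangle. Call a graph on $\{1,\dots,n\}$ *oddly covered* if it has a set of oriented partial 3-cycles and oriented chordless 4-cycles such that

1. every edge is used an even number of times, counting both directions;
2. the total number of uses of arcs $(i,j)$ with $i<j$ is odd.

Odd wheels and the Grötzsch graph are examples.

**Theorem A** (De Loera, Hillar, Malkin, Omar [4, Theorem 2.1]). *A graph has a degree one certificate of non-3-colorability over $\mathbb F_2$ if and only if it is oddly covered.*

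Li, Lowenstein and Omar [7] gave an undirected form of this criterion. Problem 2.6 of [4] asks which graphs have a certificate of degree $D$ for general $k$ and $D$. Even the range of $D$ for which such graphs exist has remained open. The best results I know are the following.

* De Loera et al. [5] proved that $N_{k,\mathbb K}(G)\equiv1\pmod k$, and that $N_{k,\mathbb K}(G)\ge k+1$ for $k>3$.
* They conjectured [5, Conjecture 2.3] that for every $\mathbb K$ and $m$ there is a $k_0$ such that $N_{k,\mathbb K}(G)\ge mk+1$ for all $k>k_0$ and all non-$k$-colorable $G$.
* For $K_{k+1}$, exact degrees were computed in [5] for some $k\le7$. The general effective Nullstellensatz bounds quoted in [5, 8] give $O(k^2)$. Romero and Tunçel [8] pose the determination of this degree as an open problem.
* Large degrees are known to be necessary for particular families: explicit bounded-degree graphs [6], graphs of large girth [8], and sparse random graphs [3]. These results do not bound the minimum over all graphs.

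### New results

**Theorem 1.** *Let $m\ge1$. If some graph has a certificate of non-$k$-colorability of degree at most $mk$, then*
$$k\le(2m+1)\,2^m .$$

So the conjecture of [5] holds, with $k_0=(2m+1)2^m$ for every field. The next theorem shows that the base $2$ is best possible.

Define integers $n_j$ by
$$n_0=2,\qquad n_{j+1}=\begin{cases}2n_j&\text{if } n_j=0\text{ in }\mathbb K,\\ 2n_j-1&\text{otherwise,}\end{cases}$$
and let $t_{\mathbb K}(k)$ be the least $j$ with $n_j>k$. Since $n_j\ge2^j+1$, we have $t_{\mathbb K}(k)\le\lceil\log_2k\rceil$.

**Theorem 2.** *If $G$ contains $K_{k+1}$, then $N_{k,\mathbb K}(G)\le(t_{\mathbb K}(k)-1)k+1$.*

**Corollary 3.** *Every non-$k$-colorable graph $G$ satisfies*
$$N_{k,\mathbb K}(G)>k\log_2k-k\log_2(4\log_2k+2).$$
*If $G$ contains $K_{k+1}$, then also $N_{k,\mathbb K}(G)<k\log_2k$.*

In particular, $N_{k,\mathbb K}(G)=(1+o(1))\,k\log_2k$ for $K_{k+1}$ and for every non-$k$-colorable perfect graph, uniformly in the graph and the field.

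The certificates of Theorem A also extend to more colors.

**Theorem 4.** *Let $k\ge3$ be odd and let $\mathbb K$ have characteristic $2$. Suppose $G$ has a clique of size $k-3$ whose common neighborhood contains an oddly covered subgraph. Then*
$$N_{k,\mathbb K}(G)\le\big(\lceil\log_2(k-1)\rceil-1\big)k+1 .$$

For $k=3$ the clique is empty and the bound is $1$, so this is the sufficiency half of Theorem A. By Corollary 3 the bound is asymptotically sharp for every graph to which it applies. Such graphs can have clique number $k-1$, as the join of $K_{k-3}$ with the Grötzsch graph shows.

**Notation.** For $T\subseteq V$, put $\pi_T(z)=\prod_{i\in T}(z-x_i)$. Let $h_d(x_T)$ be the sum of all monomials of degree $d$ in the variables $x_i$, $i\in T$, with $h_d=0$ for $d<0$. Let $h_d(x_T^{-1})$ be the same polynomial in the inverses. Write $a_+=\max(a,0)$.

## 2. Certificate degree as a nilpotency index

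Introduce a variable $q$ of degree $k$, and the homogeneous ideal
$$I_G=\big(x_i^k-q\ \ (i\in V),\quad\Delta_{ij}\ \ (ij\in E)\big)\subseteq\mathbb K[x,q].$$
The following lemma is a homogeneous form of the grading argument in [5].

**Lemma 5.** *For $m\ge1$ the following are equivalent:*

1. *$G$ has a certificate of degree at most $mk$;*
2. *$q^m\in I_G$;*
3. *$G$ has a certificate of degree at most $(m-1)k+1$.*

*Consequently $N_{k,\mathbb K}(G)=(m-1)k+1$, where $m\ge1$ is least with $q^m\in I_G$.*

*Proof.* (1)⇒(2). Grade by total degree modulo $k$, and keep the part of the certificate of degree $0$. Every monomial of each $a_{ij}$ then has degree $\equiv1\pmod k$, hence degree at most $(m-1)k+1$.

The polynomial $f=1-\sum a_{ij}\Delta_{ij}$ lies in the ideal $(x_i^k-1:i\in V)$, and its monomials have degrees in $\{0,k,\dots,mk\}$. Division by the Gröbner basis $\{x_i^k-1\}$ gives $f=\sum a_i(x_i^k-1)$, where the monomials of the new $a_i$ have degrees in $\{0,k,\dots,(m-1)k\}$. Homogenizing the resulting certificate to degree $mk$ with $q$ gives (2).

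(2)⇒(3). Take a homogeneous representation of $q^m$ and set $q=1$.

(3)⇒(1) is trivial.

Finally, no certificate has degree $0$. The same grading would remove all the $a_{ij}$, and setting all $x_i=1$ would give $1=0$. The last assertion follows. ∎

## 3. The lower bound

We expand a representation of $q^m$ in powers of $q$, which gives a chain of $m+1$ equations. We then eliminate these equations one at a time. Each elimination introduces Laurent polynomials, and the main point is that a suitable measure of their pole order at most doubles, regardless of the number of vertices.

### 3.1 Divided differences

Let $F=\mathbb K(x_i:i\in V)$. For $s\in\mathbb Z$, define the $F$-linear functional
$$\mu_s:F^V\to F,\qquad \mu_s(r)=\sum_{i\in V}r_i\,x_i^s .$$
For $T\subseteq V$ and $e\in\mathbb Z$, let $[T,e]\in F^V$ be the vector with coordinates
$$[T,e]_i=\frac{x_i^e}{\prod_{l\in T\setminus\{i\}}(x_i-x_l)}\quad(i\in T),\qquad [T,e]_i=0\quad(i\notin T).$$
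In particular $[\emptyset,e]=0$. Comparing coordinates gives
$$x_l\,[T,e]=[T,e+1]-[T\setminus\{l\},e]\qquad(l\in T).\tag{1}$$

For $T\neq\emptyset$ we have the partial fraction expansion $1/\pi_T(z)=\sum_{i\in T}[T,0]_i/(z-x_i)$. Expanding it at $z=\infty$ and at $z=0$ gives the classical formulas
$$\mu_s([T,e])=h_{s+e-|T|+1}(x_T)\qquad\text{if }s+e\ge0,\tag{2}$$
$$\mu_s([T,e])=(-1)^{|T|-1}\Big(\prod_{i\in T}x_i^{-1}\Big)\,h_{-s-e-1}(x_T^{-1})\qquad\text{if }s+e<0.\tag{3}$$

For nonempty $W\subseteq V$, put $R_W=\mathbb K[x_i:i\in W]$. Let $M_W$ be the $R_W$-module generated by all $[T,e]$ with $T\subseteq W$ and $e\ge0$.

**Lemma 6.** *Let $s\ge0$. Every $u\in M_W$ with $\mu_s(u)=0$ is a finite sum of elements $\mu_s(v)\,w-\mu_s(w)\,v$ with $v,w\in M_W$.*

*Proof.* Order $W$, and let $W_t$ consist of its first $t$ elements. We first show that the vectors $v_t=[W_t,0]$, $1\le t\le|W|$, generate $M_W$.

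For $g\in R_W[z]$, let $\rho(g)$ have coordinates $g(x_i)/\pi_W'(x_i)$ for $i\in W$, and $0$ elsewhere. The map $\rho$ is $R_W$-linear and kills multiples of $\pi_W$. Also $[T,e]=\rho(z^e\pi_{W\setminus T})$ for $T\subseteq W$ and $e\ge0$. The polynomials $\pi_{W\setminus W_t}$ are monic of degrees $|W|-1,\dots,0$, so they generate $R_W[z]/(\pi_W)$ over $R_W$. Hence the $v_t$ generate $M_W$.

By (2), $f_t:=\mu_s(v_t)=h_{s-t+1}(x_{W_t})$. If $|W|>s$, then $f_{s+1}=1$, and
$$u=\mu_s(v_{s+1})\,u-\mu_s(u)\,v_{s+1}.$$

If $|W|\le s$, then each $f_t$ involves only the first $t$ variables and is monic of positive degree in the $t$-th. So $f_1,\dots,f_{|W|}$ is a regular sequence in $R_W$, and its syzygies are generated by the Koszul syzygies. Write $u=\sum g_tv_t$ with $g_t\in R_W$. Since $\sum g_tf_t=0$, the vector $u$ is an $R_W$-combination of the vectors $f_tv_{t'}-f_{t'}v_t$, as required. ∎

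### 3.2 A two-parameter filtration

For integers $c$ and $b$, let $L(c,b)\subseteq F^V$ be the $\mathbb K$-span of the vectors
$$x^\beta[T,e]\quad\text{with}\quad T\ne\emptyset,\quad\beta\in\mathbb Z^V,\quad\beta_i=c\ \text{ for all } i\in T,\quad e\ge-b.\tag{4}$$
The exponents $\beta_i$ with $i\notin T$ are unrestricted.

**Lemma 7.** *If $\beta\in\mathbb Z^V$ and $\sum_{i\in T}(c-\beta_i)_+-e\le b$, then $x^\beta[T,e]\in L(c,b)$.*

*Proof.* Call the left side of the inequality the *cost*. We use induction on $\sum_{i\in T}|\beta_i-c|$. If this sum is $0$, the vector is zero or of the form (4).

Otherwise choose $l\in T$ with $\beta_l\ne c$. By (1),
$$x^\beta[T,e]=x^\beta x_l^{-1}[T,e+1]-x^\beta x_l^{-1}[T\setminus\{l\},e],$$
$$x^\beta[T,e]=x^\beta x_l\,[T,e-1]+x^\beta[T\setminus\{l\},e-1].$$
If $\beta_l>c$, use the first identity. The cost changes by $-1$ and $0$ in the two terms. If $\beta_l<c$, use the second. The cost changes by $0$ and $1-(c-\beta_l)\le0$. In each case both terms have a smaller induction parameter. ∎

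**Lemma 8 (elimination step).** *Let $1\le b\le k$, and let $r\in L(c,b)$ satisfy $\mu_k(r)=0$. Then there is $r'\in L(c-1,\,2b-1)$ with*
$$\mu_k(r')=\mu_0(r)\qquad\text{and}\qquad\mu_0(r')=0 .$$

*Proof.* **Step 1: splitting by type.** Define the *type* of a Laurent monomial $x^\beta$ to be the vector $(\min(\beta_i,c))_{i\in V}$. For a generator (4) we have $k+e\ge0$, so (2) gives
$$\mu_k\big(x^\beta[T,e]\big)=x^\beta\,h_{k+e-|T|+1}(x_T).\tag{5}$$
Since $\beta_i=c$ on $T$, every monomial in (5) has the same type as $x^\beta$.

Write $r$ as a combination of generators, and group them by the type of $x^\beta$. The images of different groups under $\mu_k$ have no monomial in common, so $\mu_k$ kills each group. By linearity we may assume that only one type $\tau$ occurs.

Put $W=\{i:\tau_i=c\}$. Every generator of type $\tau$ has $T\subseteq W$ and $x^{\beta-\tau}\in R_W$. Let $Z$ be the operator on $F^V$ that multiplies the $i$-th coordinate by $x_i$. Thus $Z[T,e]=[T,e+1]$ and $\mu_s\circ Z=\mu_{s+1}$. We obtain
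$$r=x^\tau Z^{-b}u\qquad\text{with}\qquad u\in M_W,\quad\mu_{k-b}(u)=0 .$$

**Step 2: construction of $r'$.** By Lemma 6,
$$u=\sum_a\big(\mu_{k-b}(v_a)\,w_a-\mu_{k-b}(w_a)\,v_a\big)\qquad\text{with } v_a,w_a\in M_W .$$
Define
$$r'=x^\tau Z^{-b}\sum_a\big(\mu_{-b}(w_a)\,v_a-\mu_{-b}(v_a)\,w_a\big).$$
Then $\mu_0(r')=0$, and
$$\mu_k(r')=x^\tau\sum_a\big(\mu_{-b}(w_a)\mu_{k-b}(v_a)-\mu_{-b}(v_a)\mu_{k-b}(w_a)\big)=x^\tau\mu_{-b}(u)=\mu_0(r).$$

**Step 3: the cost of $r'$.** For $v\in M_W$, we claim that $\mu_{-b}(v)$ is a Laurent polynomial whose monomials $x^\alpha$ all satisfy
$$\sum_i(-1-\alpha_i)_+\le b-1.\tag{6}$$
For $v=[T,e]$ this follows from (2) if $e\ge b$, and from (3) if $0\le e<b$. Multiplication by a polynomial preserves (6), so the claim holds.

Hence $r'$ is a $\mathbb K$-combination of vectors $x^{\tau+\alpha}[T,e]$ with $T\subseteq W$, $e\ge-b$, and $\alpha$ satisfying (6). Since $\tau_i=c$ on $T$,
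$$\sum_{i\in T}\big((c-1)-(\tau_i+\alpha_i)\big)_+-e\le(b-1)+b .$$
Lemma 7 gives $r'\in L(c-1,2b-1)$. ∎

### 3.3 Proof of Theorem 1

Suppose that $G$ has a certificate of degree at most $mk$, and that $k>(2m+1)2^m$.

By Lemma 5, $q^m\in I_G$. In a homogeneous representation of $q^m$, all coefficients have degree less than $mk$, so they have degree at most $m-1$ in $q$. By (2), the generators of $I_G$ are the polynomials
$$\mu_k([T,0])-q\,\mu_0([T,0]),$$
where $T$ is a single vertex or an edge. Therefore
$$q^m=\sum_{j=0}^{m-1}q^j\big(\mu_k(r_j)-q\,\mu_0(r_j)\big),$$
where each $r_j$ is a $\mathbb K[x]$-combination of vectors $[T,0]$ with $|T|\le2$. Put $r_{-1}=0$. Comparing powers of $q$ gives
$$\mu_k(r_j)=\mu_0(r_{j-1})\quad(0\le j<m),\qquad\mu_0(r_{m-1})=-1.\tag{7}$$

For $0\le j\le m$ set
$$c_j=m+1-j,\qquad b_j=(2m+1)2^j+1 .$$
Then $b_{j+1}=2b_j-1$ and $0<2c_j\le b_j\le k$. By Lemma 7, $r_j\in L(c_j,b_j)$ for $0\le j<m$.

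We construct $s_j\in L(c_j,b_j)$ for $0\le j\le m$ such that
$$\mu_k(s_j)=\mu_0(r_{j-1}),\qquad\mu_0(s_j)=0 .$$
Take $s_0=0$. Given $s_j$ with $j<m$, the vector $r_j-s_j$ lies in $L(c_j,b_j)$, and $\mu_k$ kills it by (7). Lemma 8 yields $s_{j+1}\in L(c_{j+1},b_{j+1})$ with $\mu_0(s_{j+1})=0$ and
$$\mu_k(s_{j+1})=\mu_0(r_j-s_j)=\mu_0(r_j).$$

At the end, $s_m\in L(1,b_m)$ and $\mu_k(s_m)=-1$. But $b_m\le k$, so (5) applies with $c=1$. It shows that every monomial of $\mu_k(s_m)$ has a positive exponent in some variable. This is a contradiction. ∎

## 4. The upper bounds

Let $S=\mathbb K[x,q]/I_G$ and
$$S_j=S/\{a\in S:q^ja=0\}.$$
Thus $S_0=S$, each $S_{j+1}$ is a quotient of $S_j$, and $S_j$ is the zero ring exactly when $q^j\in I_G$. The polynomial $P(z)=z^k-q$ satisfies
$$zP'-kP=kq,\tag{8}$$
where primes denote derivatives in $z$.

The next lemma says that each factor of $q$ roughly doubles the size of the cliques whose variables split off from $P$ as linear factors. Its proof uses a multilinear relative of the identity $f\cdot(f^2)'=2f'\cdot f^2$, which underlies the linear syzygies of the jet ideals studied in [1].

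**Lemma 9.** *If $U$ is a clique of $G$ with $|U|\le n_j$, then $\pi_U$ divides $P$ in $S_j[z]$.*

*Proof.* For $j=0$, use $P(x_i)=x_i^k-q$ and
$$P(z)\equiv(x_i^k-q)+\Delta_{il}\,(z-x_i)\pmod{(z-x_i)(z-x_l)}.$$

Assume the statement for $j$, and put $n=n_j$. It suffices to treat a clique $U$ with $n<|U|\le n_{j+1}$. We choose scalars $\lambda_T\in\mathbb K$, supported on subsets $T\subseteq U$ with $|T|\le n$ and $|U\setminus T|\le n$, such that
$$\sum_T\lambda_T=1,\qquad\sum_{T\ni i}\lambda_T=0\quad\text{for every }i\in U.\tag{9}$$

* If $|U|\le2n-1$, take $X\subseteq U$ of size $n$. Put $\lambda_X=1-n$, and $\lambda_{X\setminus\{i\}}=1$ for $i\in X$.
* If $|U|=2n$, then $n=0$ in $\mathbb K$. Take $X\subseteq U$ of size $n+1$, and put $\lambda_{X\setminus\{i\}}=1$ for $i\in X$.

All other $\lambda_T$ are zero. In both cases (9) holds.

Monic polynomials are invertible in the Laurent series ring $S_j((z^{-1}))$. In this ring put $A_T=P/\pi_T$ for $T\subseteq U$. Differentiation gives
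$$A_{U\setminus T}\,A_T'=P'A_U-PA_U\sum_{i\in T}\frac1{z-x_i}.$$
Also $A_{U\setminus T}A_T=PA_U$. By (8) and (9),
$$\sum_T\lambda_T\,A_{U\setminus T}\,\big(zA_T'-kA_T\big)=(zP'-kP)A_U=kq\,A_U .$$
By the induction hypothesis, the left side is a polynomial in $z$. Since $k$ is invertible, $q$ annihilates in $S_j$ the coefficient of every negative power of $z$ in $A_U$. These coefficients therefore vanish in $S_{j+1}$, and $\pi_U$ divides $P$ in $S_{j+1}[z]$. ∎

**Proof of Theorem 2.** Let $t=t_{\mathbb K}(k)$, and let $U$ be a clique of size $k+1\le n_t$. By Lemma 9, a monic polynomial of degree $k+1$ divides a monic polynomial of degree $k$ in $S_t[z]$. This forces $S_t=0$. Hence $q^t\in I_G$, and Lemma 5 applies. ∎

**Proof of Corollary 3.** Write $N_{k,\mathbb K}(G)=(m-1)k+1$. If $m\le\log_2k$, Theorem 1 gives $k\le(2\log_2k+1)2^m$. This inequality is trivial if $m>\log_2k$. In both cases
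$$m-1\ge\log_2k-\log_2(4\log_2k+2),$$
which proves the lower bound.

For the upper bound, note that $2^{t_{\mathbb K}(k)-1}\le k-1$. Theorem 2 then gives
$$N_{k,\mathbb K}(G)\le k\log_2(k-1)+1<k\log_2k,$$
because $(k/(k-1))^k>2$. ∎

**Proof of Theorem 4.** Let $C$ be the clique and $H$ the oddly covered subgraph.

*Step 1: extending the degree one certificate to all depressed cubics.* By Theorem A and Lemma 5, applied to $H$ with three colors and $m=1$, there are constants $a_i\in\mathbb F_2$ and linear forms $\ell_{il}$ over $\mathbb F_2$ with
$$\sum_{i\in V(H)}a_i=1,\qquad\sum_{i\in V(H)}a_iy_i^3+\sum_{il\in E(H)}\ell_{il}(y)\,(y_i^2+y_iy_l+y_l^2)=0 .$$

Let $\sigma$ be the linear map sending each cubic monomial to the sum of the distinct variables dividing it. In characteristic $2$ we have
$$\sigma(y_i^3)=y_i,\qquad\sigma\big(y_v(y_i^2+y_iy_l+y_l^2)\big)=y_v,$$
whether or not $v\in\{i,l\}$. Applying $\sigma$ to the cubic identity gives $\sum a_iy_i+\sum\ell_{il}(y)=0$. So, with two further indeterminates $\beta$ and $\gamma$,
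$$\sum_ia_i\,(y_i^3+\beta y_i+\gamma)+\sum_{il}\ell_{il}(y)\,(y_i^2+y_iy_l+y_l^2+\beta)=\gamma.\tag{10}$$

*Step 2: splitting off the clique.* Put $j=\lceil\log_2(k-1)\rceil-1$. In characteristic $2$ we have $n_j=2^{j+1}\ge k-1$. So Lemma 9 applies to $C$, and to the union of $C$ with any vertex or edge of $H$.

Thus in $S_j[z]$ we have $P=\pi_CQ$ with $Q$ a monic cubic. After cancelling the monic factor $\pi_C$, we see that $z-x_i$ divides $Q$ for $i\in V(H)$, and that $(z-x_i)(z-x_l)$ divides $Q$ for $il\in E(H)$.

Let $\alpha$ be the coefficient of $z^2$ in $Q$, and put $y=z+\alpha$ and $y_i=x_i+\alpha$. Then $Q=y^3+\beta y+\gamma$ for some $\beta,\gamma\in S_j$. The divisibilities above give
$$y_i^3+\beta y_i+\gamma=0\quad(i\in V(H)),\qquad y_i^2+y_iy_l+y_l^2+\beta=0\quad(il\in E(H)).$$
By (10), $\gamma=0$.

*Step 3: a repeated factor.* Now $Q=y(y^2+\beta)$ and $Q'=y^2+\beta$. So the monic quadratic $y^2+\beta$ divides both $P=\pi_CQ$ and $P'$. By (8) it divides the constant $kq$, which forces $q=0$ in $S_j$. Hence $q^{j+1}\in I_G$, and Lemma 5 gives a certificate of degree at most $jk+1$. ∎

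## 5. What remains open

Corollary 3 answers Problem 2.6 of [4] for all graphs when $D\le k\log_2k-k\log_2(4\log_2k+2)$: no graph has a certificate of degree at most $D$. It answers the problem for perfect graphs when $D\ge k\log_2k$: a certificate of degree at most $D$ exists exactly when the graph contains $K_{k+1}$. I do not obtain a necessary and sufficient condition for arbitrary graphs and arbitrary $D$.

For $K_{k+1}$, the bounds leave $O(\log\log k)$ possible values of the degree. The bound of Theorem 2 equals all twelve exact values computed in [5, Table 1], including their dependence on the characteristic. For example, for $K_6$ it gives $6,6,11$ over $\mathbb F_2,\mathbb F_3,\mathbb F_7$, and for $K_8$ over $\mathbb F_2$ it gives $8$. I conjecture, but have not proved, that
$$N_{k,\mathbb K}(K_{k+1})=(t_{\mathbb K}(k)-1)k+1$$
for all admissible $k$ and $\mathbb K$.
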